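\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}

\def\C{\mathbb{C}} \def\Dist{\mathbb{D}}
\def\R{\mathcal{R}} \def\F{\mathcal{F}} \def\M{\mathcal{M}}
\def\HH{\mathcal{H}} \def\Weyl{\mathcal{W}} \def\B{\mathcal{B}}
\def\U{\mathcal{U}} \def\V{\mathcal{V}} \def\I{\mathcal{I}}
\def\bphi{\boldsymbol{\phi}} \def\D{\mathbf{D}}
\def\Mat{\operatorname{Mat}} \def\diag{\operatorname{diag}}

\title{Bispectrality of $N$-Component KP Wave Functions:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

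\begin{document}
\maketitle

\begin{abstract}
An invertible matrix $H$ and a non-degenerate space of finitely supported vector distributions determine an $N$-component KP wave function asymptotic to $e^{xzH}$. Kasman proved that it is an eigenfunction of a differential-translation operator in $z$ when the space is invariant under $H$, and left open which other choices have this property. Here all such operators and their matrix eigenvalues are determined, for every $H$ and every space. A non-constant scalar eigenvalue exists exactly when the space is invariant under the semisimple part of $H$. The ranks of certain block Wronskian matrices decide whether the algebra of all eigenvalues is infinite-dimensional. If dilations of $z$ are admitted as well, every one of these wave functions becomes bispectral, and the smallest group of dilations giving a non-constant scalar eigenvalue is identified.
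\end{abstract}

\section{Introduction}

A function $\psi(x,z)$ is called bispectral when it solves an eigenvalue problem in each of its variables, with the other variable as spectral parameter. For an $N\times N$ matrix function the two problems are written
\[
L\psi=\psi\,\omega(z)\qquad\text{and}\qquad\psi\Lambda=\pi(x)\psi,
\]
where $L$ acts in $x$ from the left and $\Lambda$ acts in $z$ from the right. If neither eigenvalue is constant, $(L,\Lambda,\psi)$ is a \emph{bispectral triple}. The subject began with the classification of scalar bispectral Schr\"odinger operators by Duistermaat and Gr\"unbaum~\cite{DG}.

The setting of this paper is that of Kasman~\cite{Ka}. Fix natural numbers $M$, $N$ and an invertible $N\times N$ matrix $H$. Put $(f(z))\Delta_{n,\lambda}=f^{(n)}(\lambda)$, and let $\Dist$ be the space of finite sums $\sum\Delta_{n,\lambda}C_{n,\lambda}$ with columns $C_{n,\lambda}\in\C^N$. A non-degenerate $MN$-dimensional subspace $W^*\subset\Dist$ determines a monic differential operator $K$ of order $M$ and a wave function
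\[
\psi=Ke^{xzH}(zH)^{-M}=\big(I+O(z^{-1})\big)e^{xzH}.
\]
An operator $L$ always exists. The main result of \cite{Ka}, Theorem~5.13, constructs a differential-translation operator $\Lambda$ provided that $HW^*\subset W^*$. That paper also gives one example for which there is no bispectral triple. Its last section leaves open the question of which pairs $(H,W^*)$ admit one.

The goal here is to answer this question. Writing $H_s$ for the semisimple part of $H$, the results are as follows.
\begin{itemize}\itemsep=0pt
\item A matrix function $\pi(x)$ is the eigenvalue of some $\Lambda$ if and only if the coefficients of $K^{-1}\pi K$ are exponential polynomials commuting with $H_s$. The operator $\Lambda$ is then unique and has rational coefficients (Theorem~\ref{main}).
\item A non-constant scalar eigenvalue exists if and only if $H_sW^*\subset W^*$ (Theorem~\ref{scalar}). The operator can be chosen purely differential if and only if, in addition, $W^*$ is spanned by distributions supported at single points (Theorem~\ref{differential}).
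\item The algebra of all eigenvalues is infinite-dimensional if and only if a rank condition on block Wronskian matrices holds. Otherwise it lies in the finite-dimensional solution space of an explicit linear system (Theorem~\ref{matrix}). For $N\le3$, and for $H$ with simple spectrum, the rank condition is equivalent to the existence of a bispectral triple (Corollary~\ref{small}).
\item If $\Lambda$ may also contain substitutions $z\mapsto qz$, then \emph{every} such $\psi$ is bispectral, and the factors $q$ needed for a scalar eigenvalue can be read off from $W^*$ (Corollary~\ref{dilations}).
\end{itemize}
The next three subsections relate these statements to earlier work.

\subsection{New bispectral triples}

For $N=1$, Wilson~\cite{Wi} showed that a differential operator $\Lambda$ exists exactly when $W^*$ has a basis of distributions supported at single points. Kasman~\cite{KaSol} showed that every $W^*$ is admissible once translations are allowed, extending work of Reach~\cite{Reach}. Matrix differential operators with $H=I$ were treated in \cite{BGK,WiNotes}.

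The most general construction is that of Geiger, Horozov and Yakimov~\cite{GHY}, which carries the factorization method of \cite{BHY,KR} over to non-commutative algebras. It gives a sufficient condition for bispectrality, and \cite{GHY} classifies the resulting transformations of $e^{xz}I$ and of the Airy function. It does not decide whether a given transformation of $e^{xzH}$ is bispectral.

The present results give necessary conditions and also enlarge the known supply of triples. For instance, if $H$ is a single Jordan block then no invariance of $W^*$ is needed at all.

\subsection{Algebras of eigenvalues}

Gr\"unbaum~\cite{Gr} proposed finding all matrix eigenvalues of a given bispectral function, and conjectured the answer in three examples. These conjectures were proved by Vasquez and Zubelli (see \cite{GVZ}). Casper and Yakimov~\cite{CY} study the larger Fourier algebras in connection with matrix orthogonal polynomials. Theorem~\ref{main} describes the whole algebra of eigenvalues for every wave function of \cite{Ka}.

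\subsection{The obstruction and its removal}

Zubelli~\cite{Zu} and Sakhnovich and Zubelli~\cite{SZ} found equations in the spectral parameter for AKNS and $N$-wave systems, with operators acting from the left. Sakhnovich~\cite{Sa} observed that the method of \cite{SZ} does not adapt to operators acting from the right. Proposition~\ref{formal} shows that, for scalar eigenvalues, this failure occurs for every non-zero potential.

The cause is that differentiation and translation in $z$ cannot turn $e^{hxz}$ into $e^{h'xz}$ when $h\neq h'$. A dilation can. Its use here was suggested by the closing remark of \cite{Ka}, that $H$ can be removed by a change of variables. Reflection operators also occur in bispectral problems for orthogonal polynomials (see, for example,~\cite{BGZ}).

\section{Additional notation}

\subsection{Functions and matrices}

Let $\R$ be the ring of exponential polynomials, spanned by the functions $x^je^{\gamma x}$ with $\gamma\in\C$, and let $\F$ be its field of fractions. The $N\times N$ matrices with entries in a ring $X$ are denoted by $\Mat(X)$, and $e_{ij}$ are the matrix units. To keep the word ``eigenvalue'' for $\pi$, the eigenvalues of a matrix will be called its \emph{characteristic roots}.

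Write $H=H_sH_u$ for the multiplicative Jordan decomposition. Thus $H_s=\sum_h hE_h$, where $E_h$ is the spectral projection of the characteristic root $h\neq0$, and $H_u$ is unipotent and commutes with every $E_h$. Constant matrices act on $\Dist$ by multiplying the columns $C_{n,\lambda}$ on the left.

Fix a subgroup $G\subset\C^\times$. A \emph{class} is a coset $c$ of $G$ that contains a characteristic root of $H$. Put
\[
E_c=\sum_{h\in c}E_h,\qquad N_c=\operatorname{rank}E_c,
\]
and put $E_c=0$ for all other cosets. The case considered in \cite{Ka} is $G=\{1\}$. In that case, commuting with all $E_c$ means commuting with $H_s$.

\subsection{Operators and eigenvalues}

Operators in $x$ are differential or formal pseudo-differential operators in $\partial=\partial/\partial x$. Juxtaposition of operators and functions of $x$ denotes composition. Application to a function of $x$ alone is written with parentheses, as in $K(\phi)$. The parentheses are dropped for functions that also depend on $z$.

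Let $\M$ be either $\C(z)$ or the field of meromorphic functions on a domain in the $z$-plane.

\begin{Definition}
A \emph{$G$-operator} is an operator $\Lambda$ acting on functions of $z$ by a finite sum
\begin{equation}\label{Gop}
(f\Lambda)(z)=\sum_{q\in G,\ \alpha\in\C,\ j\ge0}f^{(j)}(qz+\alpha)\,a_{q,\alpha,j}(z),\qquad a_{q,\alpha,j}\in\Mat(\M).
\end{equation}
\end{Definition}

Such operators commute with differential operators in $x$ acting from the left. The differential-translation operators of \cite{Ka} are the $\{1\}$-operators with rational coefficients.

\section{The wave function and operators in $x$}

\subsection{The vacuum}

The first lemma shows that the unipotent part of $H$ can be absorbed into an invertible differential operator. This is why only $H_s$ appears in the results.

\begin{Lemma}\label{J}
The finite sum $J=\sum_{k\ge0}\frac{x^k}{k!}(H_u-I)^k\partial^k$ satisfies $e^{xzH}=Je^{xzH_s}$. It has an inverse which, like $J$, is a differential operator with polynomial coefficients commuting with every $E_h$.
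\end{Lemma}

\begin{proof}
If $B$ commutes with $H_u$, then $Je^{xzB}=e^{xzB(H_u-I)}e^{xzB}=e^{xzBH_u}$. Taking $B=H_s$ gives the formula. Let $J'$ be built in the same way from $H_u^{-1}$. Then $JJ'$ and $J'J$ fix $e^{xz}I$ for all $z$, so both equal $I$.
\end{proof}

Consequently, for $\delta=\sum\Delta_{n,\lambda}C_{n,\lambda}$,
\begin{equation}\label{deltamap}
E_hJ^{-1}\big((e^{xzH})\delta\big)=\sum_{n,\lambda}(hx)^ne^{h\lambda x}E_hC_{n,\lambda}.
\end{equation}
It follows that $\delta\mapsto(e^{xzH})\delta$ is a bijection $\Dist\to\R^N$. It commutes with every $E_h$.

\subsection{The wave function}

\begin{Definition}
Let $V\subset\R^N$ be the image of $W^*$ under this bijection, and let $\bphi=(\phi_1\ \cdots\ \phi_{MN})$ be a matrix whose columns form a basis of $V$. Let $\D$ be the block column with entries $I,\partial I,\dots,\partial^{M-1}I$. Put $\Phi=\D(\bphi)$ and $\tau=\det\Phi\in\R$.
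\end{Definition}

\begin{Assumption}
As in \cite[Assumption~3.6]{Ka}, $\tau\not\equiv0$. This is the meaning of ``non-degenerate'', and it is the only assumption made on $W^*$.
\end{Assumption}

\begin{Definition}
Let
\[
K=\partial^MI-\bphi^{(M)}\Phi^{-1}\D,\qquad\psi=Ke^{xzH}(zH)^{-M}.
\]
Let $\chi$ be the $MN\times N$ matrix formed by the last $N$ columns of $\Phi^{-1}$.
\end{Definition}

Since $K(\bphi)=0$ and $K$ is monic of order $M$, its kernel is exactly $V$. Part (a) of the next lemma is in \cite[Lemma~3.10]{Ka}, and part (b) is the method of variation of constants.

\begin{Lemma}\label{Klemma}\quad
\begin{enumerate}\itemsep=0pt
\item[(a)] A differential operator over $\F$ with $N$ columns that annihilates $V$ has $K$ as a right factor. In particular, it is zero if its order is less than $M$.
\item[(b)] $\chi K=\partial\,\Phi^{-1}\D$ and $K^{-1}=\bphi\,\partial^{-1}\chi$. The rows of $\chi$ are linearly independent over $\C$.
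\item[(c)] For each class $c$, $E_cW^*\subset W^*$ if and only if $K$ commutes with $E_c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Divide on the right by the monic operator $K$. The remainder has the form $a\D$ and annihilates $V$. So $a\Phi=0$, and $a=0$.

(b) The operators $\chi K$ and $\partial\,\Phi^{-1}\D$ have the same term of order $M$, and both annihilate $V$. They are equal by (a). Hence $\bphi\,\partial^{-1}\chi K=\bphi\,\Phi^{-1}\D=I$. If $a\chi=0$ for a constant row $a$, then $\partial\,a\Phi^{-1}\D=0$, which forces $a=0$.

(c) The inclusion is equivalent to $E_cV\subset V$. If this holds, then $KE_c-E_cK$ annihilates $V$ and has order less than $M$, so it vanishes. Conversely, if $K$ commutes with $E_c$, then $E_c$ preserves $\ker K=V$.
\end{proof}

\subsection{An operator in $x$ having $\psi$ as eigenfunction}

Fix a monic scalar polynomial $p$ such that $p(\partial)$ annihilates $V$. By Lemma~\ref{Klemma}(a),
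\begin{equation}\label{QK}
p(\partial)I=QK
\end{equation}
for a monic differential operator $Q$ over $\F$. The operator $L=KQ$ satisfies
\[
L\psi=Kp(\partial)e^{xzH}(zH)^{-M}=\psi\,p(zH).
\]
So $\psi$ belongs to a bispectral triple precisely when it has a non-constant eigenvalue $\pi$.

\section{Operators in $z$ having $\psi$ as eigenfunction}

\subsection{The action on the vacuum}

\begin{Lemma}\label{indep}
Suppose that a finite sum $\sum_\mu e^{\mu xz}Y_\mu(x,z)$ vanishes, where the $\mu\in\C$ are distinct and $Y_\mu\in\F\otimes_\C\M$. Then every $Y_\mu$ is zero.
\end{Lemma}

\begin{proof}
After multiplying by a common denominator in $\R$, one may write $Y_\mu=\sum_{\gamma,j}x^je^{\gamma x}y_{\mu\gamma j}(z)$. For all but finitely many $z$, the finitely many exponents $\gamma+\mu z$ are distinct. For such $z$, away from poles, linear independence of the functions $x^je^{(\gamma+\mu z)x}$ gives $y_{\mu\gamma j}(z)=0$.
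\end{proof}

\begin{Definition}
Let $\Weyl_G$ be the ring of differential operators with coefficients in $\Mat(\R)$ that commute with every $E_c$. Let $\HH_G$ be the space of finite sums
\[
\sum_{\mu\in\C^\times}e^{\mu xz}B_\mu(x,z),\qquad B_\mu\in\Mat(\R\otimes\M),\qquad B_\mu=E_{G\mu}B_\mu.
\]
\end{Definition}

The last condition says that $E_hB_\mu=0$ unless $\mu\in Gh$. The ring $\Weyl_G$ preserves $\HH_G$, and $J$ is a unit of $\Weyl_G$.

\begin{Lemma}\label{vacuum}\quad
\begin{enumerate}\itemsep=0pt
\item[(a)] The map $\Lambda\mapsto e^{xzH}\Lambda$ is a bijection from the $G$-operators onto $\HH_G$.
\item[(b)] The operator $p(\partial)$ is a bijection of $\HH_G$.
\item[(c)] For a differential operator $X$ with coefficients in $\Mat(\F)$, one has $Xe^{xzH}\in\HH_G$ if and only if $X\in\Weyl_G$.
\end{enumerate}
All three statements remain true if $\R$ is replaced by $\C[x]$ in $\Weyl_G$ and $\HH_G$, and only $\alpha=0$ is allowed in \eqref{Gop}.
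\end{Lemma}

\begin{proof}
(a) Since $e^{xzH}\Lambda=J(e^{xzH_s}\Lambda)$ and $J$ is a bijection of $\HH_G$, it suffices to consider
\begin{equation}\label{action}
E_h\big(e^{xzH_s}\Lambda\big)=\sum_{q,\alpha,j}(hx)^je^{h\alpha x}e^{hqxz}\,E_ha_{q,\alpha,j}(z).
\end{equation}
For fixed $h$, the map $(q,\alpha)\mapsto(hq,h\alpha)$ is a bijection from $G\times\C$ to $Gh\times\C$. The matrices $E_ha_{q,\alpha,j}$ can be chosen independently for different $h$, and together they determine $\Lambda$. The claim now follows from Lemma~\ref{indep}.

(b) On the span over $\M$ of the functions $x^je^{\gamma x}e^{\mu xz}$ with $0\le j\le n$, the operator $p(\partial)$ is triangular. Its diagonal entries equal $p(\gamma+\mu z)$, which is non-zero in $\M$ because $\mu\ne0$.

(c) Write $XJ=\sum_ky_k\partial^k$. Then
\[
Xe^{xzH}=\sum_he^{hxz}\sum_k(hz)^ky_kE_h.
\]
Use Lemma~\ref{indep} and the linear independence of the powers of $z$. The sum lies in $\HH_G$ exactly when every $y_kE_h$ has entries in $\R$ and equals $E_{Gh}y_kE_h$. This says that $XJ\in\Weyl_G$, or equivalently that $X\in\Weyl_G$.

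The same arguments prove the last statement, since $J^{\pm1}$ have polynomial coefficients and $h\alpha=0$ only for $\alpha=0$.
\end{proof}

\subsection{Eigenvalue equations for operators in $z$}

Given a $G$-operator $\Lambda$, define $\tilde\Lambda$ by $f\tilde\Lambda=\big((f(zH)^{-M})\Lambda\big)(zH)^M$. By the Leibniz rule, $\Lambda\mapsto\tilde\Lambda$ is a bijection of the set of $G$-operators. It preserves rationality of the coefficients and the set of pairs $(q,\alpha)$ that occur. The equation $\psi\Lambda=\pi\psi$ is equivalent to
\begin{equation}\label{eigen}
K\big(e^{xzH}\tilde\Lambda\big)=\pi Ke^{xzH}.
\end{equation}

\begin{Theorem}\label{main}
For a meromorphic $N\times N$ matrix function $\pi(x)$, the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[(i)] $\psi\Lambda=\pi\psi$ for some $G$-operator $\Lambda$;
\item[(ii)] $\pi\in\Mat(\R)$ and $Q\pi K\in\Weyl_G$;
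\item[(iii)] $\pi\in\Mat(\R)$, and the coefficients of $K^{-1}\pi K$ lie in $\Mat(\R)$ and commute with every $E_c$.
\end{enumerate}
In this case $\Lambda$ is unique, has rational coefficients, and is determined by
\begin{equation}\label{recipe}
p(\partial)\big(e^{xzH}\tilde\Lambda\big)=Q\pi K\,e^{xzH}.
\end{equation}
Only $\alpha=0$ occurs in $\Lambda$ if and only if $K^{-1}\pi K$ has polynomial coefficients.
\end{Theorem}

\begin{proof}
By \eqref{QK}, $Q\pi K=p(\partial)K^{-1}\pi K$. Since $p(\partial)^{\pm1}$ have constant scalar coefficients, (ii) and (iii) are equivalent. For the same reason, $Q\pi K$ has polynomial coefficients exactly when $K^{-1}\pi K$ does.

Assume (i). The matrix $(Ke^{xzH})e^{-xzH}$ is a polynomial in $z$ over $\F$ with leading coefficient $H^M$. It is therefore invertible over $\F$ for all but finitely many values of $z$. Evaluating \eqref{eigen} at a generic $z$ shows that $\pi\in\Mat(\F)$. Applying $Q$ to \eqref{eigen} gives \eqref{recipe}. The left side of \eqref{recipe} is in $\HH_G$, so $Q\pi K\in\Weyl_G$ by Lemma~\ref{vacuum}(c). The coefficient of $\partial^{\deg p}$ in this operator is $\pi$. This proves (ii).

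Assume (ii). By Lemma~\ref{vacuum} with $\M=\C(z)$, some $G$-operator $\tilde\Lambda$ with rational coefficients satisfies \eqref{recipe}. Let $Y$ be the difference of the two sides of \eqref{eigen}. Then $QY=0$, and
\[
Y=\sum_{\mu\neq0}e^{\mu xz}Y_\mu,\qquad Y_\mu\in\Mat(\F\otimes\C(z)).
\]
By Lemma~\ref{indep}, $Q$ annihilates each summand. Suppose that some $Y_\mu$ is non-zero, with leading term $y(x)z^k$ at $z=\infty$. Since $Q$ is monic, say of order $m$, the function $e^{-\mu xz}Q(e^{\mu xz}Y_\mu)$ has leading term $\mu^my(x)z^{k+m}\ne0$. This is a contradiction. So $Y=0$ and (i) holds.

Every solution of (i) satisfies \eqref{recipe}. By Lemma~\ref{vacuum}(a) and (b), that equation has only one solution for any choice of $\M$, so it is the rational one. The final assertion follows from the last statement of Lemma~\ref{vacuum}.
\end{proof}

\begin{Definition}
Let $\B_G$ be the set of all $\pi$ satisfying the conditions of Theorem~\ref{main}. By (iii), it is a subalgebra of $\Mat(\R)$.
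\end{Definition}

\subsection{Explicit eigenvalues}

When $G=\C^\times$ there is a single class, with $E_c=I$, and the commutation condition disappears. Part (b) below is a matrix form of a device that goes back to Reach~\cite{Reach}: an antiderivative of the Wronskian serves as an eigenvalue.

\begin{Lemma}\label{explicit}\quad
\begin{enumerate}\itemsep=0pt
\item[(a)] $\tau^2\Mat(\R)\subset\B_{\C^\times}$.
\item[(b)] For scalar $\pi\in\R$,
\begin{equation}\label{reach}
K^{-1}\pi K=\pi I-\bphi\,\partial^{-1}\pi'\Phi^{-1}\D.
\end{equation}
Hence $\pi I\in\B_{\C^\times}$ whenever $\pi'\Phi^{-1}$ has entries in $\R$. In particular, this holds for $\pi=\int\tau\,dx$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The entries of $\tau\Phi^{-1}$ lie in $\R$. So $\tau K$ and $K^{-1}\tau=\bphi\,\partial^{-1}\tau\chi$ have coefficients in $\Mat(\R)$, which gives (a). For scalar $\pi$, Lemma~\ref{Klemma}(b) gives
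\[
K^{-1}\pi K=\bphi\,\partial^{-1}\pi\chi K=\bphi\,\partial^{-1}\pi\,\partial\,\Phi^{-1}\D=\bphi\,(\pi-\partial^{-1}\pi')\,\Phi^{-1}\D.
\]
Since $\bphi\,\Phi^{-1}\D=I$, this is \eqref{reach}. Finally, $\R$ is closed under integration.
\end{proof}

\section{Choices of $H$ and $W^*$ that give bispectral triples}

\subsection{The commutation condition}

Put $P_c=KE_cK^{-1}$. These are mutually orthogonal idempotents with sum $I$. By Theorem~\ref{main},
\begin{equation}\label{BG}
\B_G=\{\pi\in\B_{\C^\times}\colon[\pi,P_c]=0\text{ for all }c\}.
\end{equation}
The commutation relations in \eqref{BG} can be reduced to a finite linear system.

\begin{Definition}
The \emph{defect} of $W^*$ is
\[
r=\sum_c\dim E_cW^*-MN.
\]
Let $f$ be a matrix whose columns form a basis of the complex vector space $\sum_cK(E_cV)$. Define constant matrices $A_c$ by $K(E_c\bphi)=fA_c$, and put $g_c=A_c\chi$.
\end{Definition}

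The space $\bigoplus_cE_cV$ contains $V=\ker K$. Hence $f$ has $r$ columns, and $r=0$ exactly when $W^*$ is invariant under every $E_c$.

The columns of the matrices $A_c$ together span $\C^r$. By Lemma~\ref{Klemma}(b), the columns of $\chi(y)$ span $\C^{MN}$ as $y$ varies. Therefore
\begin{equation}\label{span}
\text{the columns of $g_c(y)$ span $\C^r$ as $c$ and $y$ vary.}
\end{equation}

The operator $P_c=KE_c\bphi\,\partial^{-1}\chi$ differs from $K(E_c\bphi)\,\partial^{-1}\chi$ by a differential operator. Since $K$ is monic, $P_c$ has order zero and leading coefficient $E_c$. Thus
\begin{equation}\label{Pc}
P_c=E_c+f\,\partial^{-1}g_c.
\end{equation}
For meromorphic matrices $a$ and $b$ one has $a\,\partial^{-1}b=\sum_{k\ge0}(-1)^kab^{(k)}\partial^{-k-1}$. Taylor's theorem then shows that
\begin{equation}\label{kernel}
a\,\partial^{-1}b=0\quad\Longleftrightarrow\quad a(x)b(y)\equiv0.
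\end{equation}

\begin{Lemma}\label{system}
A matrix $\pi\in\Mat(\F)$ commutes with every $P_c$ if and only if there is a constant $r\times r$ matrix $C$ such that
\begin{equation}\label{lin}
[\pi,E_c]=0,\qquad\pi f=fC,\qquad g_c\pi=Cg_c\qquad\text{for all }c.
\end{equation}
The matrix $C$ is unique, and $\pi\mapsto C$ is a homomorphism of $\C$-algebras.
\end{Lemma}

\begin{proof}
By \eqref{Pc} and \eqref{kernel}, $\pi$ commutes with $P_c$ exactly when $[\pi,E_c]=0$ and
\begin{equation}\label{xy}
\pi(x)f(x)g_c(y)=f(x)g_c(y)\pi(y).
\end{equation}
Clearly \eqref{lin} implies \eqref{xy}. Conversely, \eqref{xy} and \eqref{span} show that each column of $\pi f$ is a constant linear combination of the columns of $f$. So $\pi f=fC$ for a unique $C$, and $C$ depends linearly and multiplicatively on $\pi$. Now \eqref{xy} reads $f(x)\big(Cg_c(y)-g_c(y)\pi(y)\big)=0$. Independence of the columns of $f$ gives the remaining equation.
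\end{proof}

\subsection{Scalar eigenvalues}

\begin{Theorem}\label{scalar}
The following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[(i)] $\B_G$ contains a non-constant scalar function;
\item[(ii)] $\B_G$ contains a matrix $\pi$ with $\det(\pi(x)-aI)\not\equiv0$ for every $a\in\C$;
\item[(iii)] $E_cW^*\subset W^*$ for every class $c$.
\end{enumerate}
When they hold, $\B_G$ contains $(\int\tau\,dx)I$ and every element of $\tau^2\Mat(\R)$ that commutes with all $E_c$. For $G=\{1\}$, condition (iii) says that $H_sW^*\subset W^*$.
\end{Theorem}

\begin{proof}
That (i) implies (ii) is clear. Assume (ii), and suppose that $r>0$. Let $m$ be the characteristic polynomial of the matrix $C$ attached to $\pi$. Then $m(\pi)f=f\,m(C)=0$. But $m(\pi)$ is a product of matrices $\pi-aI$, each invertible over $\F$. So $f=0$, which contradicts $r>0$. This proves (iii).

If (iii) holds, then $P_c=E_c$ by Lemma~\ref{Klemma}(c). The listed matrices belong to $\B_G$ by \eqref{BG} and Lemma~\ref{explicit}, and (i) follows. The last sentence holds because $H_s=\sum hE_h$ and each $E_h$ is a polynomial in $H_s$.
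\end{proof}

Since $H_s$ is a polynomial in $H$, the hypothesis $HW^*\subset W^*$ of \cite{Ka} implies (iii). Section~\ref{exJordan} shows that it is strictly stronger.

Consider the sets $\sigma$ of characteristic roots for which $\sum_{h\in\sigma}E_h$ preserves $W^*$. They are closed under intersection and complement, so they are the unions of the blocks of a partition. Let $G_0$ be the group generated by the ratios $h/h'$ of roots lying in a common block.

\begin{Corollary}\label{dilations}
There is a $G$-operator with a non-constant scalar eigenvalue on $\psi$ if and only if $G\supset G_0$. In particular, every $\psi$ is bispectral for $G=G_0$. If $H$ has only one characteristic root, every $\psi$ is bispectral for $G=\{1\}$.
\end{Corollary}

\begin{proof}
Condition (iii) of Theorem~\ref{scalar} says that each block lies in a single coset of $G$.
\end{proof}

The next theorem extends Wilson's criterion \cite{Wi} to arbitrary $H$.

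\begin{Theorem}\label{differential}
There is a differential operator in $z$ with a non-constant scalar eigenvalue on $\psi$ if and only if $H_sW^*\subset W^*$ and $W^*$ is spanned by distributions supported at single points.
\end{Theorem}

\begin{proof}
Take $G=\{1\}$. Suppose that $W^*$ has the two properties. Then it has a basis in which each $\delta$ is supported at one point and satisfies $E_h\delta=\delta$ for some $h$. For this basis, $\bphi=\bphi_0e^{x\Gamma}$ and $\Phi=\Phi_0e^{x\Gamma}$, with $\bphi_0$, $\Phi_0$ polynomial and $\Gamma$ constant and diagonal. Choose a polynomial $\pi$ with $\pi'=\det\Phi_0$. By \eqref{reach},
\[
K^{-1}\pi K=\pi I-\bphi_0\,(\partial-\Gamma)^{-1}\pi'\Phi_0^{-1}\D,
\]
which has polynomial coefficients. It commutes with each $E_h$ because $K$ does. Theorem~\ref{main} now gives a differential operator $\Lambda$.

Conversely, suppose that such an operator exists, with eigenvalue $\pi$. Theorem~\ref{scalar} gives $H_sW^*\subset W^*$. Put
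\[
T=K\partial^{-M}=\sum_{j=0}^Mk_j\partial^{-j},\qquad k_0=I.
\]
By Theorem~\ref{main}, $\Theta=T^{-1}\pi T$ has polynomial coefficients, and so $\pi$ is a polynomial. In the identity $[\pi,T]=T(\Theta-\pi)$, the left side has order at most $-2$. Hence so does $\Theta-\pi$. Comparing coefficients of $\partial^{-j-1}$ expresses $j\pi'k_j$ as a sum of products of $k_0,\dots,k_{j-1}$ with polynomial matrices. By induction, all $k_j$ are rational.

Thus $K$ preserves each space $e^{\gamma x}\C(x)^N$. The sum of these spaces is direct, so $V$ is spanned by vectors involving a single exponent $\gamma$. By invariance, these vectors can be chosen in the images of the projections $E_h$. By \eqref{deltamap}, the corresponding distributions are supported at the single points $\gamma/h$.
\end{proof}

\subsection{Matrix eigenvalues}

Even when $r>0$, there may be non-constant eigenvalues that are not scalar. They are governed by the following spaces.

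\begin{Definition}
Let $\U_c$ be the $\F$-vector space of rows $u\in\F^N$ with $uP_c=u$. Let $\V_c$ be the $\F$-vector space of columns $v\in\F^N$ with $P_cv=v$. Both equations are identities between operators. Let $\I$ be the span of the matrices $vu$ with $v\in\V_c$ and $u\in\U_c$ for a common class $c$.

For a finite-dimensional space $Y\subset\R^N$ with basis matrix $\mathbf y$, let $\rho_k(Y)$ be the rank over $\F$ of the matrix with block rows $\mathbf y,\mathbf y',\dots,\mathbf y^{(k-1)}$. Set $\rho_0(Y)=0$. With $V_c=\{\phi\in V\colon E_c\phi=\phi\}$, put
\begin{equation}\label{uv}
u_c=(M+1)N_c-\rho_{M+1}(E_cV),\qquad v_c=\dim V_c-\rho_{M-1}(V_c).
\end{equation}
\end{Definition}

\begin{Lemma}\label{ideal}
One has $\dim_\F\U_c=u_c$ and $\dim_\F\V_c=v_c$. The solutions $\pi$ of \eqref{lin} with $C=0$ are exactly the elements of $\I$.
\end{Lemma}

\begin{proof}
The condition $uP_c=u$ means that $uKE_c=uK$. By Lemma~\ref{Klemma}(a), the map $u\mapsto uK$ identifies $\U_c$ with the space of row operators $X=\sum_{k=0}^Md_k\partial^k$ that satisfy $X=XE_c$ and annihilate $E_cV$. The first condition leaves $(M+1)N_c$ free coefficients. The second imposes $\rho_{M+1}(E_cV)$ independent linear equations on them. This gives $u_c$.

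The condition $P_cv=v$ means that $(I-E_c)\bphi\,\partial^{-1}\chi v=0$. Put $\xi=\chi v$. By \eqref{kernel}, the condition says that the function $x\mapsto\bphi(x)\xi(y)$ lies in $V_c$ for all $y$. Choose the basis $\bphi$ to begin with a basis of $V_c$. The condition is then that only the first $\dim V_c$ entries of $\xi$ may be non-zero. The map $v\mapsto\chi v$ identifies $\F^N$ with the kernel of the first $M-1$ block rows of $\Phi$. This gives $v_c$.

Suppose that \eqref{lin} holds with $C=0$. Then \eqref{Pc} gives $\pi P_c=\pi E_c=P_c\pi$. So $\pi E_c$ has its rows in $\U_c$ and its columns in $\V_c$. It is therefore a sum of products $vu$, and $\pi=\sum_c\pi E_c\in\I$.

Conversely, let $\pi=vu$ with $v\in\V_c$ and $u\in\U_c$. Then $\pi P_{c'}$ and $P_{c'}\pi$ both equal $\pi$ for $c'=c$, and both vanish otherwise. So \eqref{lin} holds. Moreover, $\pi P_{c'}$ has no terms of negative order, so $\pi f\,\partial^{-1}g_{c'}=0$ for all $c'$. By \eqref{kernel} and \eqref{span}, $\pi f=0$. Hence $C=0$.
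\end{proof}

\begin{Theorem}\label{matrix}
The algebra $\B_G$ consists of the solutions $\pi$ of \eqref{lin} for which $Q\pi K$ has coefficients in $\Mat(\R)$. Its ideal $\B_G\cap\I$ has codimension at most $r^2$ and contains $\I\cap\tau^2\Mat(\R)$. Moreover:
\begin{enumerate}\itemsep=0pt
\item[(a)] If $u_cv_c>0$ for some $c$, then $\B_G$ is infinite-dimensional, and $\psi$ belongs to a bispectral triple.
\item[(b)] If $u_cv_c=0$ for all $c$, then the solutions of \eqref{lin} form a complex vector space of dimension at most $r^2$. In particular, $\dim\B_G\le r^2$.
\item[(c)] Some $\pi\in\B_G$ has a characteristic polynomial that depends on $x$ if and only if $uv\neq0$ for some $c$, $u\in\U_c$ and $v\in\V_c$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The first sentence combines Theorem~\ref{main}, \eqref{BG} and Lemma~\ref{system}. By Lemma~\ref{ideal}, $\B_G\cap\I$ is the kernel of the homomorphism $\pi\mapsto C$ on $\B_G$, which gives the bound on the codimension. The stated inclusion follows from Lemma~\ref{explicit}(a).

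(a) Choose non-zero $u\in\U_c$ and $v\in\V_c$, and rescale them to have entries in $\tau\R$. Then $\theta vu\in\B_G$ for every $\theta\in\R$.

(b) Here $\I=0$, so $\pi\mapsto C$ is injective on the solutions of \eqref{lin}.

(c) If $uv\ne0$, rescale as in (a). The trace of $\theta vu$ is $\theta uv$, which is non-constant for suitable $\theta$.

Suppose instead that all these products vanish. Then $r>0$, since otherwise $P_c=E_c$ and some product is non-zero. The products $uv$ for different classes also vanish, because $u=uP_c$ and $v=P_{c'}v$. Hence $\I^2=0$. Let $\pi\in\B_G$, and let $m$ be the characteristic polynomial of its matrix $C$. Then $m(\pi)\in\I$, so $m(\pi)^2=0$. The characteristic roots of $\pi(x)$ thus lie in a fixed finite set. By continuity, its characteristic polynomial is constant.
\end{proof}

In the following cases, alternative (b) leaves only constant eigenvalues. With $G=\{1\}$ they include every $H$ with $N$ distinct characteristic roots, which is the usual setting for the $N$-component hierarchy.

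\begin{Corollary}\label{small}
Suppose that $N\le3$, or that $N_c=1$ for all $c$. Then $\B_G$ contains a non-constant element if and only if $u_cv_c>0$ for some $c$. When all $N_c=1$, this happens if and only if $E_cW^*\subset W^*$ for some $c$, that is, if and only if a scalar wave function splits off from $\psi$ as a direct summand.
\end{Corollary}

\begin{proof}
Sufficiency of $u_cv_c>0$ is Theorem~\ref{matrix}(a). Let $\pi\in\B_G$ and let $c$ be a class with $N_c=1$. Then $\pi E_c=\theta E_c$ for a scalar function $\theta$. There are two cases.

\emph{If $\theta$ is not constant, then $P_c=E_c$.} Multiplying \eqref{xy} on the right by $E_c$ gives
\[
\big(\pi(x)-\theta(y)I\big)f(x)g_c(y)E_c=0.
\]
The first factor is generically invertible, so $f(x)g_c(y)E_c=0$. Multiplying on the left instead gives $E_cf(x)g_c(y)=0$. Thus $P_cE_c=E_cP_c=E_c$. It follows that $P_c-E_c$ is an idempotent of negative order, and so it is zero.

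\emph{If $\theta=a$ is constant, then $(\pi-aI)P_c=0$.} The operator $\Theta=K^{-1}(\pi-aI)K$ commutes with $E_c$. Hence
\[
(E_cKE_c)(\Theta E_c)=E_c(\pi-aI)KE_c=0.
\]
Since $E_cKE_c$ is monic on the image of $E_c$, this gives $\Theta E_c=0$, as required.

By Lemma~\ref{Klemma}(c), $P_c=E_c$ is equivalent to $E_cW^*\subset W^*$. It implies $u_c=v_c=N_c$. If all $N_c=1$, a non-constant $\pi$ falls under the first case for some $c$, and all the assertions follow.

For $N\le3$ two possibilities remain. If there is one class, then $P_c=I$ and $u_c=v_c=N$. Otherwise there are two classes $c$ and $c'$, with $N_c=1$. Let $\pi$ be non-constant. In the first case above, $u_cv_c=1$. In the second,
\[
\pi-aI=(\pi-aI)P_{c'}=P_{c'}(\pi-aI)
\]
is a non-zero matrix with rows in $\U_{c'}$ and columns in $\V_{c'}$. So $u_{c'}v_{c'}>0$.
\end{proof}

\subsection{Other wave functions}

The obstruction in Theorem~\ref{scalar} does not depend on the use of finitely supported distributions.

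\begin{Proposition}\label{formal}
Let $T=I+\sum_{j\ge1}w_j(x)\partial^{-j}$ have meromorphic matrix coefficients, and let $\Psi=Te^{xzH}$ be the corresponding formal wave function. Suppose that $\Psi\Lambda=\pi\Psi$, where $\pi$ is a non-constant scalar meromorphic function and $\Lambda$ has the form \eqref{Gop} with coefficients in $\Mat(\C((z^{-1})))$. Then $T$ commutes with every $E_c$.
\end{Proposition}

\begin{proof}
Consider formal finite sums $\sum_{\mu\neq0}e^{\mu xz}Y_\mu$, where each $Y_\mu$ is a Laurent series in $z^{-1}$ with coefficients meromorphic in $x$. Pseudo-differential operators act on these from the left, and their action commutes with that of $\Lambda$. So $\Theta=J^{-1}T^{-1}\pi TJ$ satisfies $\Theta e^{xzH_s}=e^{xzH_s}\Lambda$.

By \eqref{action}, only exponents $\mu\in c$ occur in $E_c(e^{xzH_s}\Lambda)$. Hence $E_c\Theta E_h=0$ for $h\notin c$. So $\Theta$ commutes with every $E_c$, and therefore $\pi$ commutes with $TE_cT^{-1}$. If $TE_cT^{-1}-E_c$ had a non-zero leading term $b\,\partial^{-k}$, with $k\geq1$, the commutator would have leading term $k\pi'b\,\partial^{-k-1}\neq0$. Thus $TE_cT^{-1}=E_c$.
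\end{proof}

For diagonal $H$, the AKNS or $N$-wave potential is $[w_1,H]$ up to a constant invertible factor. Taking $G=\{1\}$ shows that it must vanish whenever such a $\Lambda$ exists.

\section{Examples}

\subsection{A wave function that needs a reflection}\label{exRefl}

The example without a bispectral triple in \cite[Section~6.1]{Ka} has $M=1$, $H=\diag(1,-1)$ and
\[
\Phi=\begin{pmatrix}x&0\\1&-x\end{pmatrix},\qquad
\psi=\begin{pmatrix}\big(1-\frac1{xz}\big)e^{xz}&0\\[1mm]\frac1{x^2z}e^{xz}&\big(1+\frac1{xz}\big)e^{-xz}\end{pmatrix}.
\]
For $G=\{1\}$, formula \eqref{uv} gives $(u_1,v_1)=(1,0)$ and $(u_{-1},v_{-1})=(0,1)$. So Corollary~\ref{small} recovers the fact that all eigenvalues are constant.

Here $G_0=\{\pm1\}$. Since $x^2\Phi^{-1}$ is polynomial, $\pi=x^3$ is an eigenvalue for this group. Formula \eqref{reach} gives
\[
K^{-1}x^3K=\big(x^3-3x^2\partial^{-1}+3x\partial^{-2}\big)I+3e_{21}\partial^{-2},
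\]
and \eqref{recipe} then yields
\[
\Big(\psi_{zzz}-\frac3{z^2}\psi_z+\frac3{z^3}\psi\Big)H+\frac3{z^2}\,\psi(x,-z)\,e_{21}=x^3\psi.
\]
A single reflection term thus makes this function bispectral.

\subsection{A bispectral triple without $H$-invariance}\label{exJordan}

Let $N=2$, $M=1$ and $H=I+e_{12}$. Let $W^*$ be spanned by
\[
\delta_1=\begin{pmatrix}\Delta_{0,0}\\0\end{pmatrix},\qquad\delta_2=\begin{pmatrix}-\Delta_{1,0}\\\Delta_{1,0}\end{pmatrix}.
\]
Then $H\delta_2\notin W^*$, so the theorem of \cite{Ka} does not apply. Here $\Phi=\diag(1,x)$, $K=\diag(\partial,\partial-1/x)$ and
\[
\psi=e^{xz}\begin{pmatrix}1&xz\\0&1-\frac1{xz}\end{pmatrix}.
\]
Since $H_s=I$, Theorem~\ref{differential} provides a differential operator in $z$. One such equation is
\[
\psi_{zz}(I-2e_{12})+\frac2z\,\psi_z\,e_{12}-\frac2{z^2}\,\psi\,e_{22}=x^2\psi.
\]

\subsection{An infinite-dimensional algebra with constant characteristic roots}

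Let $M=1$, $G=\{1\}$ and $H=\diag(1,1,-1)$. Take
\[
\Phi=\begin{pmatrix}1&x&0\\0&0&1\\0&1&x\end{pmatrix},\qquad\text{so that}\qquad K=\partial I-\begin{pmatrix}0&-x&1\\0&0&0\\0&1&0\end{pmatrix}.
\]
Then $\U_1=\F\,(0,1,0)$, $\V_1=\F\,(1,0,0)^\top$ and $\V_{-1}=0$. Hence $\I=\F e_{12}$. The proof of Corollary~\ref{small} shows that $\B_G\subset\C I+\I$. Since $\tau=-1$, Theorem~\ref{matrix} gives
\[
\B_G=\{aI+\theta e_{12}\colon a\in\C,\ \theta\in\R\}.
\]
This wave function belongs to bispectral triples although $H_sW^*\not\subset W^*$.

\subsection{A finite-dimensional algebra with a non-constant element}\label{exFinite}

Let $K_0$ and $V_0$ be the operator and kernel of Section~\ref{exRefl}. Take $G=\{1\}$, $H=\diag(1,-1,1,-1)$ and $V=V_0\oplus e^xV_0$, so that $K=\diag(K_0,e^xK_0e^{-x})$. Then $(u_1,v_1)=(2,0)$ and $(u_{-1},v_{-1})=(0,2)$, so $\B_G$ is finite-dimensional. The block matrix
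\[
\pi=\begin{pmatrix}0&0\\e^xI_2&0\end{pmatrix}
\]
satisfies $K^{-1}\pi K=\pi$ and commutes with $H$. It therefore belongs to $\B_G$. So the bound $N\le3$ in Corollary~\ref{small} is sharp.

\section{Conclusions and remarks}

For the wave functions of \cite{Ka}, being an eigenvalue amounts to two separate conditions on $K^{-1}\pi K$. The first is that its coefficients be exponential polynomials. This is the only condition in the scalar case, and Lemma~\ref{explicit} shows that it can always be met. The second is that it commute with the spectral projections of $H$, and this is the sole source of the obstruction found in \cite{Ka}. The unipotent part of $H$ plays no role in either condition, and dilations remove the second one.

The existence of a non-constant scalar eigenvalue is decided by an invariance property of $W^*$. The existence of an infinite-dimensional algebra of eigenvalues is decided by the integers \eqref{uv}. In the remaining case the eigenvalues form a subspace, specified in Theorem~\ref{matrix}, of a space of dimension at most $r^2$. Outside the cases of Corollary~\ref{small}, one must solve this finite-dimensional linear problem to learn whether a non-constant eigenvalue is present. No closed formula for the outcome is claimed, and Section~\ref{exFinite} shows that the vanishing of all $u_cv_c$ does not settle it. For wave functions not obtained from finitely supported distributions, only the necessary condition of Proposition~\ref{formal} has been proved.

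\end{document}
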